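\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{titlesec}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{0.5em}{}[.]
\newtheorem{thm}{Theorem}[section]
\newtheorem{asp}{Assumption}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Lom}{\mathcal{L}}
\newcommand{\1}{\boldsymbol{1}}

\begin{document}
\title{Extinction, Null Recurrence and Permanence\\ for the Stochastic SIR Epidemic Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the long-time behavior of the SIR equation with a general incidence function and with white noise in both death rates and in the incidence. No monotonicity is assumed. If the threshold $R$ is less than one, the disease dies out exponentially fast. If $R=1$, the solution is null recurrent. If $R>1$, it is exponentially ergodic. In all three cases the number of infected individuals satisfies
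\[
\ln I(t)=X(t)-\max_{r\le t}X(r)+O(\ln t)\quad\text{a.s.},
\]
where $e^{X}$ solves the equation linearized at the disease-free solution. The order of the error is exact whenever $R\ge1$. At $R=1$ this formula gives limit laws for $\ln I(t)$. For the bilinear incidence they change from half-normal to Mittag-Leffler as the noise on the susceptible class grows.
\end{abstract}

\section{Introduction}\label{sec:int}
In an SIR model the recovered class does not act on the other two, so the dynamics reduce to the densities $S(t)$ and $I(t)$ of susceptible and infected individuals. When the death rates and the incidence fluctuate independently, one arrives at
\begin{equation}\label{sir}
\begin{cases}
dS=\big[a_1-b_1S-If(S,I)\big]dt+\sigma_1S\,dB_1-Ig(S,I)\,dB_3,\\
dI=\big[-b_2I+If(S,I)\big]dt+\sigma_2I\,dB_2+Ig(S,I)\,dB_3,
\end{cases}
\end{equation}
with independent Brownian motions $B_1,B_2,B_3$. Common choices of $f(s,i)$ are
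\begin{itemize}
\item the bilinear response $\beta s$ and the saturated response $\beta s/(1+m_2i)$;
\item the Holling type II response $\beta s/(m_1+s)$;
\item the Beddington--DeAngelis response $\beta s/(1+m_1s+m_2i)$.
\end{itemize}

The bilinear model with $g=0$ was studied in \cite{DNDY}. Du and Nhu \cite{DN} treated \eqref{sir} and introduced a threshold $R$. They proved exponential extinction for $R<1$ if $f(s,0)-\frac12g^2(s,0)$ is monotonic. For $R>1$ they proved convergence to an invariant probability measure at every polynomial rate, if the same function is non-decreasing. They did not treat $R=1$.

Much more is now known away from the threshold. General criteria for persistence and extinction are given in \cite{Ben,HN,FS,NN}. Exponential ergodicity is proved in \cite{NNY} for a related chemostat system with no noise in the interaction term, under a sign condition on the growth rate for large $s$.

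At the threshold, \cite{NNY} obtains extinction in time average when the growth rate is increasing in $s$ and non-increasing in $i$. Nguyen and Strickler \cite{NS} developed a general method for this conclusion. These arguments show that an invariant probability measure in the interior would have a strictly smaller growth rate than the one on the boundary. They do not separate transience from null recurrence, and they do not give the size of $I(t)$. Null recurrence at a zero Lyapunov exponent is known near a fixed point and near the diagonal of a random flow \cite{BS,Bax,GHL}. In those settings the linearization is driven by a process on a compact space.

This paper gives the full classification for \eqref{sir}, under hypotheses weaker than the standing ones of \cite{DN} and with no monotonicity. The solution is transient, null recurrent or exponentially ergodic according as $R<1$, $R=1$ or $R>1$. Moreover, if $e^{X}$ solves the linearized equation for $I$, then for every value of $R$
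\begin{equation}\label{main}
\ln I(t)=X(t)-\max_{r\le t}X(r)+O(\ln t)\quad\text{a.s.},
\end{equation}
and for $R\ge1$ the error is never $o(\ln t)$. The main contribution is Theorem \ref{T:crit} on the case $R=1$. For $R\ne1$ the qualitative conclusions are of the kind supplied by the general theories above. We include short direct proofs, which also give \eqref{main}.

For the scalar stochastic logistic equation, \eqref{main} can be read from the explicit solution. For \eqref{sir} there are two obstacles. First, the nonlinear terms have no sign and may favor the disease. Second, the disease-free process has a polynomial tail, so $X$ may have infinite variance, with no regularity of its tails. We handle both by sampling $X$ each time the solution returns to a low level of infection. Along these times $e^{-\theta X}$ turns out to be a supermartingale. The proof uses the classical device of correcting a Lyapunov function by a solution of a Poisson equation, and a record-counting argument of the type used in \cite{AGP}.

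Section \ref{secpre} defines $R$ and collects estimates valid for all its values. Sections \ref{secext}, \ref{secper} and \ref{seccrit} treat $R<1$, $R>1$ and $R=1$. Section \ref{secex} computes the critical limit laws for the bilinear model and discusses the results.

\section{Preliminary results and the threshold $R$}\label{secpre}
The following assumption is in force throughout.

\begin{asp}\label{A}
The constants $a_1,b_1,b_2,\sigma_1,\sigma_2$ are positive, and $f,g:\R_+^2\to\R_+$. There are $K>0$ and $m\ge0$ such that, for all $(s,i),z,z'\in\R_+^2$,
\begin{gather}
f(s,i)\le Ks,\qquad g(s,i)\le K,\qquad ig(s,i)\le Ks,\label{A1}\\
|f(z)-f(z')|+|g(z)-g(z')|\le K(1+|z|+|z'|)^m|z-z'|.\label{A2}
\end{gather}
\end{asp}

Assumption 2.1 of \cite{DN} implies \eqref{A1} and \eqref{A2} with $m=0$, and that paper also works with non-degenerate noise. The saturated response is not globally Lipschitz, but it is allowed here with $m=1$. Put
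\[
c_j=b_j+\tfrac12\sigma_j^2\ \ (j=1,2),\qquad c_0=c_2+\tfrac12K^2,\qquad h=f-\tfrac12g^2-c_2 .
\]
Then $-c_0\le h(s,i)\le Ks$, and $U=\ln I$ satisfies
\begin{equation}\label{U}
dU=h(S,I)\,dt+\sigma_2\,dB_2+g(S,I)\,dB_3 .
\end{equation}
The letters $C,c$ denote positive non-random constants. They may change from line to line and do not depend on the initial point. We write $\Lom$ for the generator and $\R_+^{2,\circ}=(0,\infty)^2$.

\subsection{The solution and some standard tools}
Fix $0<p<\min\{1,2b_1/\sigma_1^2,2b_2/\sigma_2^2\}$, and let
\[
Q=1+s+i,\qquad V_1(s,i)=Q^{1+p}+s-\ln s .
\]
The equation for $S+I$ contains neither $f$ nor $g$. Using this and \eqref{A1}, we get
\begin{align*}
\Lom Q^{1+p}&=(1+p)Q^{p-1}\Big[Q(a_1-b_1s-b_2i)+\tfrac p2(\sigma_1^2s^2+\sigma_2^2i^2)\Big]\le C-cQ^{1+p},\\
\Lom(s-\ln s)&\le a_1-a_1/s+c_1+Ki+\tfrac12K^2 .
\end{align*}
Hence
\begin{equation}\label{V1}
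\Lom V_1\le C-cV_1\qquad(s>0,\ i\ge0).
\end{equation}
The function $V_1-\ln i$ has compact sublevel sets in $\R_+^{2,\circ}$, and $\Lom(V_1-\ln i)\le C$. By Khasminskii's test, \eqref{sir} has a unique global solution in $\R_+^{2,\circ}$.

On $\R_+^{2,\circ}$ the coefficients are locally Lipschitz and the diffusion is locally uniformly elliptic. So compact sets are small for every skeleton chain, and the following facts apply.
\begin{itemize}
\item[(F1)] Either the process is recurrent, that is, from every initial point it a.s.\ visits every non-empty open set at arbitrarily large times, or it is transient, that is, it a.s.\ leaves every compact set for good \cite[Section 2.8]{Pin}.
\item[(F2)] Suppose that $V_*\ge1$ is $C^2$, has compact sublevel sets and satisfies $\Lom V_*\le C-cV_*$. Then the process is positive Harris recurrent, and its invariant probability measure $\pi^*$ satisfies $\|P(t,z,\cdot)-\pi^*\|\le CV_*(z)e^{-ct}$ in total variation \cite[Theorem 6.1]{MT3}. The strong law of large numbers holds from every initial point \cite[Theorem 8.1]{MT2}.
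\end{itemize}
\emph{Null recurrent} means recurrent with no invariant probability measure on $\R_+^{2,\circ}$.

For a continuous local martingale $M$ with $M(0)=0$ we have the exponential inequality
\begin{equation}\label{emi}
\PP\Big\{\sup_{t\ge0}\big(M(t)-\tfrac\theta2\langle M\rangle(t)\big)\ge x\Big\}\le e^{-\theta x}\qquad(\theta,x>0).
\end{equation}
Suppose that $d\langle M\rangle\le C\,dt$, and let $\delta>0$. Apply \eqref{emi} to $\pm M$ restarted at each integer, and use the Borel--Cantelli lemma. It follows that a.s., for all large $t$,
\begin{equation}\label{incr}
|M(r')-M(r)|\le\delta(r'-r)+C_\delta\ln t\qquad(0\le r\le r'\le t).
\end{equation}
Finally, for $\mu\in\R$ and $t>0$, let $\PP^{\mu,t}$ be the Girsanov measure under which $B_1$, $B_2(r)+\mu(r\wedge t)/\sigma_2$ and $B_3$ are independent Brownian motions. Under it, $b_2$ is replaced by $b_2+\mu$ up to time $t$. By the Cauchy--Schwarz inequality, every event $E$ satisfies
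\begin{equation}\label{gir}
\PP(E)\ge e^{-\mu^2t/\sigma_2^2}\,\PP^{\mu,t}(E)^2 .
\end{equation}

\subsection{The threshold $R$}
The disease-free equation is
\[
d\varphi=(a_1-b_1\varphi)\,dt+\sigma_1\varphi\,dB_1 .
\]
We denote its generator by $\Lom_0$. The process $\varphi$ is ergodic and reversible, with stationary density
\[
f^*(s)=\frac{b^a}{\Gamma(a)}s^{-a-1}e^{-b/s},\qquad a=1+\frac{2b_1}{\sigma_1^2},\quad b=\frac{2a_1}{\sigma_1^2}.
\]
Following \cite{DN}, set
\[
\lambda=\int_0^\infty h(s,0)f^*(s)\,ds,\qquad
R=\frac{\int_0^\infty f(s,0)f^*(s)\,ds}{c_2+\frac12\int_0^\infty g^2(s,0)f^*(s)\,ds}.
\]
Thus $\lambda$ has the sign of $R-1$. The linearized process and its reflection are
\[
X(t)=\int_0^th(\varphi,0)\,dr+\sigma_2B_2(t)+\int_0^tg(\varphi,0)\,dB_3,\qquad Z(t)=X(t)-\max_{r\le t}X(r).
\]
By the ergodic theorem, $X(t)/t\to\lambda$ a.s.

We work with the strong Markov process $(S,I,\varphi)$, and write $\PP_w$ when it starts at $w=(u,v,y)\in(0,\infty)^3$. We write $\PP_*$ when $(u,v)$ is fixed and $y$ is drawn from $f^*$ independently of the noise. The law of $(S,I)$ is the same in both cases. An almost sure statement that holds under every $\PP_w$ also holds under $\PP_*$.

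Let $h_\infty(s)=h(s,0)$, and define the bounded functions
\[
h_n(s)=-c_0+\big(h_\infty(s)+c_0\big)\min\{1,(n+1-s)^+\},\qquad n=1,2,\dots
\]
Then $-c_0\le h_n\le h_\infty$, and $\lambda_n=\int h_nf^*$ increases to $\lambda_\infty=\lambda$.

\begin{lem}\label{L:psi}
For $1\le n\le\infty$ there is $\psi_n\in C^2(0,\infty)$ with $\psi_n(0+)=0$ such that
\[
\Lom_0\psi_n=\lambda_n-h_n,\qquad -\frac C{1+s}\le\psi_n'(s)\le C,
\]
where $C$ does not depend on $n$. For finite $n$ we also have $(1+s)|\psi_n'|+s^2|\psi_n''|\le C_n$.
\end{lem}

\begin{proof}
Since $(\frac12\sigma_1^2s^2f^*)'=(a_1-b_1s)f^*$, we have $\Lom_0\psi=(\frac12\sigma_1^2s^2f^*\psi')'/f^*$. The equation is therefore solved by
\[
\psi_n'(s)=\frac{\int_s^\infty(h_n-\lambda_n)f^*\,dx}{\int_s^\infty(b_1x-a_1)f^*\,dx}
=\frac{\int_0^s(\lambda_n-h_n)f^*\,dx}{\int_0^s(a_1-b_1x)f^*\,dx},
\]
where both denominators equal $\frac12\sigma_1^2s^2f^*(s)$. Uniformly in $n$, we have $-C\le h_n(x)-\lambda_n\le C(1+x)$. For finite $n$ we also have $|h_n-\lambda_n|\le C_n$. The bounds on $\psi_n'$ follow from the first quotient for $s\ge2a_1/b_1$, and from the second for $s\le a_1/(2b_1)$. Between these points the denominator is bounded below. The bound on $\psi_n''$ follows from the equation.
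\end{proof}

By It\^o's formula, for finite $n$,
\begin{equation}\label{corr}
X+\psi_n(\varphi)\ \text{ has drift at least $\lambda_n$ and quadratic variation rate at most $C_n$.}
\end{equation}

\subsection{Estimates for the coupled system}
Let $A=U-X$. Then $dA=\alpha_1dt+\alpha_2dB_3$, where $\alpha_1=h(S,I)-h(\varphi,0)$ and $\alpha_2=g(S,I)-g(\varphi,0)$. We measure the nonlinear effects by
\[
J(t)=\int_0^t\big(|\alpha_1|+\alpha_2^2\big)\,dr .
\]
Put $b_*=\min\{b_1,b_2\}$ and $\mu_0=8Ka_1/b_*+2$. Fix $\gamma\in(0,1)$ such that
\[
\gamma(c_0+\mu_0)+\tfrac12\gamma^2(\sigma_2^2+K^2)\le \tfrac12b_1 .
\]
The following function takes the place of a comparison theorem:
\[
V=V_1(S,I)+V_1(\varphi,0)+H,\qquad H=\sqrt{\Xi^2+Q^2},\qquad \Xi=\frac{S+I-\varphi}{I^\gamma}.
\]
We write $V(w)$ for its value at a point and $V(t)$ for its value along the solution. Note that $V\ge5$ and $V\ge1+S+I+\varphi$. A bound on $V$ confines $S$ and $\varphi$ to a compact subset of $(0,\infty)$.

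\begin{lem}\label{L:V}
There is a constant $v_0$ such that, for all $w$ and all $t,x>0$,
\begin{gather}
\E_wV(t)\le e^{-ct}V(w)+v_0/8,\label{EV}\\
\PP_w\Big\{\sup_{r\le t}V(r)\ge x\Big\}\le\frac{V(w)+Ct}{x},\label{supV}\\
|S-\varphi|+I\le3VI^\gamma,\qquad J'\le CV^{m+1}I^\gamma.\label{err}
\end{gather}
The bound \eqref{EV} also holds under $\PP_w^{\mu_0,t}$. Almost surely, $\sup_{r\le t}V(r)\le t^2$ for all large $t$.
\end{lem}

\begin{proof}
It\^o's formula gives
\begin{align*}
d\Xi={}&\Big[\Xi\big(-b_1-\gamma h+\tfrac12\gamma^2(\sigma_2^2+g^2)\big)+(b_1-b_2-\gamma\sigma_2^2)I^{1-\gamma}\Big]dt\\
&+\sigma_1(\Xi-I^{1-\gamma})\,dB_1+\sigma_2(I^{1-\gamma}-\gamma\Xi)\,dB_2-\gamma g\,\Xi\,dB_3 .
\end{align*}
Since $I^{1-\gamma}\le Q$, we get $\Xi\Lom\Xi\le-\frac12b_1\Xi^2+C|\Xi|Q$. The noise vectors of $\Xi$ and $Q$ satisfy $|\Sigma_\Xi|\le CH$ and $|\Sigma_Q|\le CQ$. Therefore
\[
\Lom H=\frac{\Xi\Lom\Xi+Q\Lom Q}{H}+\frac{|Q\Sigma_\Xi-\Xi\Sigma_Q|^2}{2H^3}\le-\tfrac12b_1H+CQ .
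\]
Together with \eqref{V1} this gives $\Lom V\le C-cV$. By the choice of $\gamma$, the same computation applies with $b_2+\mu_0$ in place of $b_2$. This proves \eqref{EV} under both measures.

The process $V(r)+C(t-r)$, $r\le t$, is a positive supermartingale, which gives \eqref{supV}. The almost sure bound follows by the Borel--Cantelli lemma along dyadic times. Finally, $|S+I-\varphi|\le VI^\gamma$ and $I\le VI^\gamma$. So \eqref{err} follows from \eqref{A2} and $0\le g\le K$.
\end{proof}

For $x>0$ let $G_x=\{w=(u,v,y):V(w)\le v_0,\ \ln v\le-x\}$.

\begin{lem}\label{L:ret}
For every $x>0$ there are $t_x\ge1$, $\eta_x>0$ and $C_x\ge e$ with the following property. If $\rho$ is the first positive multiple of $t_x$ at which the process is in $G_x$, then $\E_we^{\eta_x\rho}\le C_xV(w)$ for all $w$.
\end{lem}

\begin{proof}
Let $V(w)\le v_0$, and work first under $\PP_w^{\mu_0,t}$. The equation for $S+I$ shows that $\int_0^tS\,dr$ has mean at most $(v_0+a_1t)/b_*$. By \eqref{U} and Markov's inequality, with probability at least $7/8$,
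\[
U(t)\le\ln v_0+8K(v_0+a_1t)/b_*-\mu_0t+M(t)\le C-2t+M(t),
\]
where $M$ is a martingale with variance at most $Ct$. For large $t$, therefore, $U(t)\le-x$ with probability at least $3/4$. Fix such a $t=t_x\ge1$ for which also $e^{-ct_x}\le1/8$ in \eqref{EV}. Then $V(t_x)\le v_0$ with probability at least $3/4$. By \eqref{gir}, under $\PP_w$ the process is in $G_x$ at time $t_x$ with probability at least some $q=q(x)>0$.

Put $D=v_0/(2q)$. By \eqref{EV}, for every $w$,
\[
\E_w\big[(V(t_x)+D)\1_{\{\rho>t_x\}}\big]\le
\begin{cases}
v_0/4+(1-q)D=(1-q/2)D,&V(w)\le v_0,\\
V(w)/4+D,&V(w)>v_0.
\end{cases}
\]
The right side is at most $q'(V(w)+D)$ for some $q'=q'(x)<1$. Iterating gives $\PP_w\{\rho>nt_x\}\le(q')^n(V(w)+D)$, and the lemma follows.
\end{proof}

One half of \eqref{main} does not depend on the sign of $\lambda$.

\begin{prop}\label{P:low}
Almost surely, $Z(t)-C\ln t\le\ln I(t)\le2\ln t$ for all large $t$.
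\end{prop}

\begin{proof}
The upper bound follows from $I\le V$. Put $k_1=(2m+4)/\gamma$ and
\[
\widetilde A(t)=\int_0^t\1_{\{U(r)<-k_1\ln(1+r)\}}\,dA(r).
\]
By Lemma \ref{L:V}, $J'(r)\le Cr^{-2}$ at all large $r$ for which the indicator equals one. So the drift of $\widetilde A$ is integrable on $[0,\infty)$ and its total quadratic variation is finite. Hence $\widetilde A$ is a.s.\ bounded.

Let $r$ be the last time in $[0,t]$ with $U(r)\ge-k_1\ln(1+r)$, and let $r=0$ if there is none. On $[r,t]$ the process $A-\widetilde A$ has no drift and no quadratic variation, so it is constant there. Thus
\[
U(t)=U(r)+X(t)-X(r)+\widetilde A(t)-\widetilde A(r)\ge Z(t)-k_1\ln(1+t)-|\ln v|-2\sup|\widetilde A|.\qedhere
\]
\end{proof}

\section{Extinction}\label{secext}
When $R<1$, the nonlinear terms change $I(t)$ only by a convergent factor.

\begin{thm}\label{T:ext}
Assume that $\lambda<0$. For every initial point, $I(t)e^{-X(t)}$ converges a.s.\ to a limit in $(0,\infty)$. Consequently $\ln I(t)-Z(t)$ converges a.s., and
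\[
\lim_{t\to\infty}\frac{\ln I(t)}t=\lambda,\qquad
\limsup_{t\to\infty}\frac{\ln|S(t)-\varphi(t)|}t\le\max\{\lambda,-c_1\}\quad\text{a.s.}
\]
\end{thm}

We first consider initial points with few infected individuals.

\begin{prop}\label{P:ext}
If $\lambda<0$, there is $x>0$ such that $\PP_w\{J(\infty)<\infty\}\ge1/2$ for all $w\in G_x$.
\end{prop}

\begin{proof}
For $n$ large enough, the event
\[
\Omega_1=\{V(t)\le n(1+t)^2\text{ and }X(t)\le n+\lambda t/2\text{ for all }t\ge0\}
\]
has probability at least $3/4$ whenever $V(w)\le v_0$. For the condition on $V$, sum \eqref{supV} over dyadic times. For the condition on $X$, use $X(t)/t\to\lambda$ and the strong Markov property at the first time that $\varphi=1$. This time, and the supremum of $|X|$ before it, are bounded in probability uniformly for $y$ in a compact subset of $(0,\infty)$.

By \eqref{emi} with $\theta=8$, the event $\Omega_2=\{A(t)-A(0)\le\frac12+4J(t)\text{ for all }t\}$ has probability at least $1-e^{-4}$. Let $w\in G_x$ and $\zeta=\inf\{t:A(t)-A(0)=1\}$. On $\Omega_1$ we have $U(t)\le-x+n+1+\lambda t/2$ for $t\le\zeta$. So \eqref{err} gives $J(\zeta)\le C_ne^{-\gamma x}$, which is less than $1/8$ for large $x$. On $\Omega_1\cap\Omega_2$ this forces $\zeta=\infty$ and $J(\infty)<1/8$.
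\end{proof}

\begin{proof}[Proof of Theorem \ref{T:ext}]
By Lemma \ref{L:ret}, the set $G_x$ is reached a.s.\ from every point. So the bound of Proposition \ref{P:ext} holds for every $w$, and $\PP_w\{J(\infty)<\infty\mid\F_t\}\ge1/2$ for all $t$. L\'evy's zero--one law gives $J(\infty)<\infty$ a.s. Therefore $A=\ln I-X$ converges. Since $X(t)/t\to\lambda<0$, the assertions on $I$ follow.

Let $\mathcal E(t)=e^{-c_1t+\sigma_1B_1(t)}$. Variation of constants gives
\[
\frac{S(t)-\varphi(t)}{\mathcal E(t)}=u-y-\int_0^t\frac{If(S,I)}{\mathcal E}\,dr-\int_0^t\frac{Ig(S,I)}{\mathcal E}\,dB_3 .
\]
Since $f\le KV$ and $g\le K$, both integrands are at most $e^{(c_1+\lambda)r+o(r)}$. By the law of the iterated logarithm for continuous martingales, the right side is at most $e^{(c_1+\lambda)^+t+o(t)}$ in absolute value. This proves the last assertion.
\end{proof}

\section{Permanence}\label{secper}
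When $R>1$, Lemma \ref{L:psi} leads to an explicit Lyapunov function.

\begin{thm}\label{T:per}
Assume that $\lambda>0$. Then \eqref{sir} has a unique invariant probability measure $\pi^*$ on $\R_+^{2,\circ}$, and the following hold for every initial point.
\begin{itemize}
\item[{\rm(a)}] $\|P(t,(u,v),\cdot)-\pi^*\|\le CV_*(u,v)e^{-ct}$, where $V_*$ is a continuous function on $\R_+^{2,\circ}$.
\item[{\rm(b)}] The time averages of every $\pi^*$-integrable function converge a.s.\ to its integral.
\item[{\rm(c)}] $c\le\limsup_{t\to\infty}|\ln I(t)-Z(t)|/\ln t\le C$ a.s.
\end{itemize}
\end{thm}

The lower bound in (c) comes from the next lemma. It holds for any $\lambda$ and is used again in Section \ref{seccrit}.

\begin{lem}\label{L:sharp}
Let $\rho_n$ be finite stopping times with $\rho_{n+1}\ge\rho_n+1$. Suppose that $\sup_n\E\,U(\rho_n)^-<\infty$, and that a.s.\ $\rho_n\le n^C$ for all large $n$. Then $\limsup_{t\to\infty}\ln I(t)/\ln t\ge c$ a.s.
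\end{lem}

\begin{proof}
Under $\PP_w^{\mu,t}$ with $\mu=-(c_0+2)$, equation \eqref{U} gives $U(t)-U(0)\ge2t+M(t)$, where $M$ is a martingale with variance at most $Ct$. By \eqref{gir}, for all large $t$ and uniformly in $w$,
\[
\PP_w\{U(t)-U(0)\ge t\}\ge\tfrac14e^{-\mu^2t/\sigma_2^2}.
\]
Take $t_j=\sigma_2^2(2\mu^2)^{-1}\ln j$ and define
\[
E_j=\{U(\rho_{j^2})\ge-t_j/2\},\qquad E_j'=\{U(\rho_{j^2}+t_j)\ge t_j/2\}.
\]
For large $j$ we have $E'_j\in\F_{\rho_{(j+1)^2}}$ and $\PP(E_j'\mid\F_{\rho_{j^2}})\ge\frac14j^{-1/2}\1_{E_j}$. Since $\PP(E_j)\to1$, the averages $n^{-1}\sum_{j\le n}\1_{E_j}$ tend to one in probability. Hence $\sum_jj^{-1/2}\1_{E_j}=\infty$ a.s. By the conditional Borel--Cantelli lemma, $E_j'$ occurs infinitely often. This is enough, because $\ln(\rho_{j^2}+t_j)\le C\ln j$ for large $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:per}]
Fix a finite $n$ with $\lambda_n>0$, and let $Y(s,i)=\ln i+\psi_n(s)$. Then
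\[
\Lom Y=\lambda_n+\big[h(s,i)-h_n(s)\big]-if\psi_n'+\tfrac12i^2g^2\psi_n''.
\]
We claim that $\Lom Y\ge\lambda_n-Ci$. By \eqref{A1} and Lemma \ref{L:psi}, $if|\psi_n'|\le Ci$ everywhere. For $i>1$, the bracket and the last term are at least $-C$.

Now let $i\le1$. If $s\le n+1$, the bracket is at least $-Ci$ by \eqref{A2}. If $s>n+1$, it is non-negative. Also, \eqref{A1} implies $g(0,i)=0$. With \eqref{A2} and $g\le K$ this gives $g(s,i)\le Cs$, so the last term is at least $-Ci^2$. The claim follows.

The noise vector of $Y$ is $(\sigma_1s\psi_n',\ \sigma_2,\ g-ig\psi_n')$, which is bounded. Moreover $|\psi_n(s)|\le C\ln(1+s)$. Thus, for small $\theta>0$, the function $V_2=e^{-\theta Y}$ satisfies
\[
\Lom V_2\le\theta V_2(-\lambda_n+Ci+C\theta)\le-cV_2+Ci^{1-\theta}(1+s)^{C\theta}\le-cV_2+CQ^{1+p/2}.
\]
By \eqref{V1}, $V_*=V_1+V_2$ satisfies $\Lom V_*\le C-cV_*$. Its sublevel sets are compact in $\R_+^{2,\circ}$. So (F2) gives $\pi^*$, (a) and (b).

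By \eqref{corr}, \eqref{incr} with $\delta=\lambda_n$, and $|\psi_n(\varphi)|\le C\ln V$, we have $-C\ln t\le Z(t)\le0$ for all large $t$. With Proposition \ref{P:low} this gives the upper bound in (c). Since $(\ln i)^-\le CV_*$, Lemma \ref{L:sharp} applies to the integer times. As $Z\le0$, it gives the lower bound.
\end{proof}

\section{The critical case}\label{seccrit}
Throughout this section $R=1$, that is, $\lambda=0$. Write $\psi=\psi_\infty$ and
\[
\sigma^2=\sigma_2^2+\int_0^\infty\big(g^2(s,0)+\sigma_1^2s^2\psi'(s)^2\big)f^*(s)\,ds\in(0,\infty].
\]
The formula for $\psi'$ in Lemma \ref{L:psi} shows that $\sigma<\infty$ if $\sigma_1^2<2b_1$ or if $f(\cdot,0)$ is bounded.

\begin{thm}\label{T:crit}
Assume that $\lambda=0$. The following hold for every initial point.
\begin{itemize}
\item[{\rm(a)}] There are non-random constants $0<c\le C<\infty$, independent of the initial point, such that
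\[
c\le\limsup_{t\to\infty}\frac{|\ln I(t)-Z(t)|}{\ln t}\le C\quad\text{a.s.}
\]
\item[{\rm(b)}] The solution of \eqref{sir} is null recurrent on $\R_+^{2,\circ}$. In particular, $\liminf_{t\to\infty} I(t)=0$ and $\limsup_{t\to\infty} I(t)=\infty$ a.s. At the same time, $\E I(t)\to0$ and $\E|S(t)-\varphi(t)|\to0$.
\item[{\rm(c)}] If $\sigma<\infty$, then as $T\to\infty$ the processes $T^{-1/2}\ln I(T\,\cdot)$ converge in law in $C[0,\infty)$ to $-\sigma|W|$, where $W$ is a standard Brownian motion. Moreover,
\[
\liminf_{t\to\infty}\frac{\ln I(t)}{\sqrt{2t\ln\ln t}}=-\sigma\quad\text{a.s.}
\]
\end{itemize}
\end{thm}

Here is the plan of the proof. By Proposition \ref{P:low}, the main task is to bound the upward increments of $A=U-X$. We fix a large level $L$ and cut the path into cycles of two phases. In the first phase, $U$ climbs from below $-2L$ to about $-L$. This takes a finite time and $A$ hardly moves (Lemmas \ref{L:pers} and \ref{L:deep}), so $X$ gains about $L$ or more. In the second phase, the process returns to $G_{2L}$. In the sense of a small exponential moment, $X$ then loses much less than $L$, whatever the nonlinear terms do (Lemma \ref{L:shallow}). So $X$ drifts upward along the cycles (Proposition \ref{P:cyc}), and $A$ drifts downward.

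We begin with the linearized process. By It\^o's formula,
\begin{equation}\label{dec}
X(t)=M(t)+\psi(\varphi(0))-\psi(\varphi(t)),\qquad
\langle M\rangle'=\sigma_2^2+g^2(\varphi,0)+\sigma_1^2\varphi^2\psi'(\varphi)^2,
\end{equation}
where $M$ is a continuous local martingale. For $r\le1$ we have $\varphi(1)\ge\varphi(r)e^{-c_1(1-r)+\sigma_1(B_1(1)-B_1(r))}$. The exponential factor is at least one with probability at least $c$. The strong Markov property at the first time that $\varphi\ge s$, together with stationarity, gives
\begin{equation}\label{supphi}
\PP_*\Big\{\sup_{[0,1]}\varphi\ge s\Big\}\le C\,\PP_*\{\varphi(0)\ge s\}\qquad(s>0).
\end{equation}

\begin{lem}\label{L:pers}
Let $\eps=p/(4+4p)$. For $x,T\ge1$ and either sign,
\[
\PP_*\Big\{\max_{[0,T]}(\pm X)\le x\Big\}\le CxT^{-2\eps}.
\]
The same bound holds under $\PP_w$ if $V(w)\le v_0$.
\end{lem}

\begin{proof}
Let $\Phi_j=1+\sup_{[j,j+1]}\varphi$. Since $1+p<a$, \eqref{supphi} gives $\E_*\Phi_j^{1+p}\le C$. By \eqref{dec}, the bound $|\psi'|\le C$ and the Burkholder--Davis--Gundy inequality,
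\[
\E_*\sup_{[0,T]}|X|^{1+p}\le C\,\E_*\Big(\sum_{0\le j\le T}\Phi_j^2\Big)^{(1+p)/2}\le C\sum_{0\le j\le T}\E_*\Phi_j^{1+p}\le CT .
\]
We treat the sign $+$; the argument for the other sign is symmetric. Put $l=(x+1)^2$. We may assume $l\le T$, since otherwise the bound is trivial.

We count records as in \cite{AGP}. Call a time $t$ \emph{good} if $X(r)\le X(t)-1$ for all $r\in[t+l,t+T]$. Along the good times in $\{0,l,2l,\dots\}\cap[0,T]$, the value of $X$ drops by at least one at each step. So there are at most $1+2\sup_{[0,T]}|X|$ of them. Under $\PP_*$ the increments of $X$ are stationary, and hence
\[
\PP_*\{0\text{ is good}\}\le\frac lT\big(1+CT^{1/(1+p)}\big)\le ClT^{-4\eps}.
\]
Take $\mu=1/(x+1)$, so that $\mu l=x+1$ and $\mu^2l=1$. The law of $X$ under $\PP_*^{\mu,l}$ is the law of $X(r)-\mu(r\wedge l)$ under $\PP_*$. By \eqref{gir},
\[
\PP_*\Big\{\max_{[0,T]}X\le x\Big\}\le\PP_*^{\mu,l}\{0\text{ is good}\}\le C\,\PP_*\{0\text{ is good}\}^{1/2}\le CxT^{-2\eps}.
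\]

If $V(w)\le v_0$, then $y$ lies in a fixed compact interval of $(0,\infty)$. With $\PP_*$-probability at least $c$, the process $\varphi$ visits every point of this interval during $[0,1]$ while $|X|\le C$. The strong Markov property at the hitting time of $y$ gives
\[
c\,\PP_w\Big\{\max_{[0,T]}X\le x\Big\}\le\PP_*\Big\{\max_{[0,T]}X\le x+C\Big\}.\qedhere
\]
\end{proof}

Put $\kappa=\gamma/2$. Fix a finite $n_0$ with $\lambda_{n_0}\ge-\kappa\sigma_2^2/8$, and $k_0$ with $|\psi_{n_0}(\varphi)|\le k_0\ln V$. Let $k=k_0+(m+1)/\kappa$. For $L\ge1$ define
\[
\tau=\inf\{t\ge0:U(t)+k\ln V(t)\ge-L\},\qquad A^*=\sup_{t\le\tau}|A(t)-A(0)|,
\]
and let $\rho$ be the time of Lemma \ref{L:ret} for the set $G_{2L}$. \emph{Until $L$ is fixed in Proposition \ref{P:cyc}, constants written $C$ do not depend on $L$ or $\theta$.}

\begin{lem}\label{L:deep}
For all sufficiently large $L$ the following hold.
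\begin{itemize}
\item[{\rm(i)}] $\PP_w\{A^*>z\}\le4e^{-z}$ for all $w$ and all $z\ge0$.
\item[{\rm(ii)}] If $w\in G_{2L}$ and $x=-\ln v$, then $\PP_w\{\tau>T\}\le CxT^{-\eps}$ for $T\ge1$, and $\E_wV(\tau)^{\eps/4}\le Cx$.
\end{itemize}
\end{lem}

\begin{proof}
Let $Y=U+\psi_{n_0}(\varphi)$. Before $\tau$ we have $Y\le-L$, and \eqref{err} gives
\[
J'\le CV^{m+1}e^{2\kappa U}\le Ce^{\kappa Y}e^{\kappa(U+k\ln V)}\le Ce^{-\kappa L}e^{\kappa Y}.
\]
In particular, for large $L$, $|\alpha_1|\le\kappa\sigma_2^2/8$ before $\tau$. The drift of $Y$ is then at least $\lambda_{n_0}-|\alpha_1|\ge-\kappa\sigma_2^2/4$, and its quadratic variation rate is at least $\sigma_2^2$. So before $\tau$ the process $e^{\kappa Y}$ is bounded by one and has drift at least $\frac14\kappa^2\sigma_2^2e^{\kappa Y}$. It follows that $\E_w\int_0^\tau e^{\kappa Y}dt\le C$. For large $L$ we obtain $\sup_w\E_wJ(\tau)\le1/8$.

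By the Markov property, $\E_wJ(\tau)^j\le j!\,8^{-j}$ for all $j$ (Khasminskii's lemma). Thus $\E_we^{4J(\tau)}\le2$. By \eqref{emi} with $\theta=2$, we have $A^*\le J(\tau)+z/2$ outside an event of probability at most $2e^{-z}$. Together these prove (i).

In (ii) we have $A(0)=-x$, so
\begin{equation}\label{XU}
X(t)=U(t)+x-\big(A(t)-A(0)\big).
\end{equation}
On $\{\tau>T\}$ this gives $\max_{[0,T]}X\le x+A^*$. By (i) and Lemma \ref{L:pers},
\[
\PP_w\{\tau>T\}\le4/T+C(x+\ln T)T^{-2\eps}\le CxT^{-\eps}.
\]
Then \eqref{supV} gives, for $z\ge1$,
\[
\PP_w\{V(\tau)\ge z\}\le\PP_w\{\tau>\sqrt z\}+\frac{v_0+C\sqrt z}{z}\le Cxz^{-\eps/2},
\]
which implies the moment bound.
\end{proof}

\begin{lem}\label{L:shallow}
For every $L$ there is $\theta_L>0$ such that $\E_we^{-\theta X(\rho)}\le V(w)^{C\theta}$ for all $w$ and all $0<\theta\le\theta_L$. The constant $C$ does not depend on $L$.
\end{lem}

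\begin{proof}
Let $\eta=\eta_{2L}$ and $C_{2L}$ be given by Lemma \ref{L:ret}, and put $\delta=\eta/\ln C_{2L}\le\eta$. Choose a finite $n$ with $|\lambda_n|\le\delta/2$. Then choose $\theta_L\le1/2$ with $\theta_LC_n\le\delta/2$, where $C_n$ is the constant in \eqref{corr}. For $\theta\le\theta_L$, the process
\[
N(t)=\exp\Big\{-2\theta\big[X(t)+\psi_n(\varphi(t))-\psi_n(y)+\delta t\big]\Big\}
\]
is a positive supermartingale, so $\E_wN(\rho)\le1$. The bounds of Lemma \ref{L:psi} that are uniform in $n$ give
\[
\psi_n(\varphi(\rho))-\psi_n(y)\le Cv_0+C\ln(1+y)\le C\ln V(w).
\]
Hence $e^{-\theta X(\rho)}\le V(w)^{C\theta}N(\rho)^{1/2}e^{\theta\delta\rho}$. By the Cauchy--Schwarz and Jensen inequalities,
\[
\E_we^{-\theta X(\rho)}\le V(w)^{C\theta}\big(C_{2L}V(w)\big)^{\theta\delta/\eta}\le V(w)^{C\theta}\big(eV(w)\big)^\theta .
\]
Since $V(w)\ge5$, the lemma follows.
\end{proof}

We now define the cycles. Let $\rho_1=\rho$. Let $\tau_n-\rho_n$ be the time $\tau$ for the process restarted at $\rho_n$. Let $\rho_{n+1}-\tau_n$ be the time $\rho$ for the process restarted at $\tau_n$. All these stopping times are finite, and $\rho_{n+1}\ge\rho_n+1$, so $\rho_n\ge n$. Put $x_n=-U(\rho_n)\ge2L$.

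\begin{prop}\label{P:cyc}
There are $L$ and $\theta>0$ such that, for every initial point,
\begin{itemize}
\item[{\rm(i)}] $\big(e^{-\theta X(\rho_n)}\big)_{n\ge1}$ is a supermartingale;
\item[{\rm(ii)}] $\sup_n\E x_n<\infty$, and a.s.\ $\rho_n\le n^{6/\eps}$ for all large $n$.
\end{itemize}
\end{prop}

\begin{proof}
Start at $w\in G_{2L}$, put $x=-\ln v\ge2L$, and let $\rho'$ be the end of one cycle. By \eqref{XU} and the definition of $\tau$,
\[
-X(\tau)\le L+k\ln V(\tau)-x+A^*\le-x/2+k\ln V(\tau)+A^* .
\]
Apply Lemma \ref{L:shallow} at time $\tau$. Then use the Cauchy--Schwarz and Jensen inequalities with the bounds $\E_we^{A^*/2}\le5$ and $\E_wV(\tau)^{\eps/4}\le Cx$ from Lemma \ref{L:deep}. For all sufficiently small $\theta\le\theta_L$ we get
\[
\E_we^{-\theta X(\rho')}\le e^{-\theta x/2}\,\E_w\big[e^{\theta A^*}V(\tau)^{C\theta}\big]\le\big[e^{-x/2}(Cx)^C\big]^\theta .
\]
Here $C$ does not depend on $L$ or $\theta$. Fix $L$ so large that the last bracket is at most one for all $x\ge2L$, and then fix $\theta$. The strong Markov property gives (i), the first term being integrable by Lemma \ref{L:shallow}. From now on constants may depend on $L$ and $\theta$.

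By Lemma \ref{L:ret} and Jensen's inequality, $\E_w\rho\le C\ln V(w)$. By \eqref{U} and optional stopping, $\E_w[U(0)-U(\rho)]\le c_0\E_w\rho$. In particular $\E x_1<\infty$. Since $-U(\tau_n)\le L+k\ln V(\tau_n)$, Lemma \ref{L:deep}(ii) gives
\[
\E\big[x_{n+1}+\rho_{n+1}-\tau_n\mid\F_{\rho_n}\big]\le C\,\E\big[\ln V(\tau_n)\mid\F_{\rho_n}\big]\le C\ln(Cx_n)\le\tfrac12x_n+C .
\]
So $\E x_n$ and $\E(\rho_{n+1}-\tau_n)$ are bounded in $n$. Also $\E(\tau_n-\rho_n)^{\eps/2}\le C\E x_n$ by Lemma \ref{L:deep}(ii). By subadditivity, $\E\rho_n^{\eps/2}=O(n)$. Markov's inequality and the Borel--Cantelli lemma complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:crit}]
(a) Each of the following three bounds fails with probability $O(n^{-2})$:
\begin{gather}
X(\rho_{n'})\ge X(\rho_n)-(2/\theta)\ln n\quad\text{for all }n'\ge n,\label{b1}\\
\sup_{\rho_n\le r\le\tau_n}|A(r)-A(\rho_n)|\le2\ln n,\label{b2}\\
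\rho_{n+1}-\tau_n\le\eta_{2L}^{-1}\ln\big(n^2V(\tau_n)\big).\label{b3}
\end{gather}
For \eqref{b1} use Proposition \ref{P:cyc}(i) and the maximal inequality. For \eqref{b2} use Lemma \ref{L:deep}(i), and for \eqref{b3} use Lemma \ref{L:ret}. So a.s.\ all three hold for $n\ge n_1$, where $n_1$ is random.

Let $t$ be large, and recall that $\rho_n\ge n$ and $\sup_{[0,t]}V\le t^2$. We claim that every increment of $A$ of one of the following kinds, within $[0,t]$ and with $n>n_1$, is at most $C\ln t$.

\emph{Increments within $[\rho_n,\tau_n]$.} This follows from \eqref{b2}.

\emph{Increments within $[\tau_{n-1},\rho_n]$.} By \eqref{b3}, this interval has length at most $C\ln t$. The drifts of $U$ and $X$ are at least $-c_0$. So by \eqref{incr}, neither process falls by more than $C\ln t$ on it. Since $U(\tau_{n-1})\ge-L-2k\ln t$ and $U\le2\ln t$, we have $|U|\le C\ln t$ on $[\tau_{n-1},\rho_n\wedge t]$. The claim for $A=U-X$ follows.

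\emph{Increments from $\rho_n$ to $\rho_{n'}$, $n'\ge n$.} We have just shown that $|U|\le C\ln t$ at both times, so \eqref{b1} gives the claim.

The oscillation of $A$ on $[0,\rho_{n_1+1}]$ is a finite random variable. The rest of any interval $[r,t]$ splits into at most five pieces of the three kinds. Hence a.s., for all large $t$,
\[
\sup_{r\le t}\big(A(t)-A(r)\big)\le C\ln t .
\]
Let $r$ be a point where $X$ attains its maximum on $[0,t]$. Then
\[
U(t)=Z(t)+U(r)+A(t)-A(r)\le Z(t)+C\ln t .
\]
With Proposition \ref{P:low}, this proves the upper bound in (a). The lower bound follows from Lemma \ref{L:sharp}, Proposition \ref{P:cyc}(ii) and $Z\le0$.

(b) By Proposition \ref{P:cyc}(ii) and Fatou's lemma, $\liminf_nx_n<\infty$ a.s. Also $V(\rho_n)\le v_0$. So almost every path returns at arbitrarily large times to some compact subset of $\R_+^{2,\circ}$. By (F1) the process is recurrent.

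Under $\PP_*$ the process $\varphi$ is reversible. Given $\varphi$, the increments of $X$ are independent and Gaussian, with mean $\int h(\varphi,0)\,dr$ and variance $\int(\sigma_2^2+g^2(\varphi,0))\,dr$. Therefore $(X(t)-X(t-r))_{r\le t}$ has the law of $(X(r))_{r\le t}$, and
\begin{equation}\label{rev}
Z(t)\ \text{ has the law of }\ \min_{r\le t}X(r)\ \text{ under }\PP_* .
\end{equation}
Lemma \ref{L:pers} now gives $\PP_*\{Z(t)\ge-(\ln t)^2\}\to0$. By (a), $I(t)\to0$ in probability from every initial point. This excludes an invariant probability measure on $\R_+^{2,\circ}$. By \eqref{err} and \eqref{EV}, also $S(t)-\varphi(t)\to0$ in probability. Both limits hold in $L^1$, because \eqref{EV} bounds the moments of order $1+p$.

(c) We work under $\PP_*$. Let $\Psi(s)=\int_0^s|\psi'|$. Hardy's inequality gives
\[
\int_1^\infty\big(\Psi(s)-\Psi(1)\big)^2s^{-a-1}ds\le\frac4{a^2}\int_1^\infty\psi'(s)^2s^{1-a}ds .
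\]
The right side is finite since $\sigma<\infty$, so $\int\Psi^2f^*<\infty$. As $\Psi$ is non-decreasing, \eqref{supphi} yields $\E_*\sup_{[0,1]}\psi(\varphi)^2<\infty$. By stationarity and the Borel--Cantelli lemma, $\sup_{r\le t}|\psi(\varphi(r))|=o(\sqrt t)$ a.s.

In \eqref{dec} write $M(t)=B(\langle M\rangle(t))$ with a Brownian motion $B$. The ergodic theorem gives $\langle M\rangle(t)/t\to\sigma^2$. By L\'evy's theorem, $\widehat B(t)=\max_{r\le t}B(r)-B(t)$ has the law of the process $|W|$. Part (a) now reads
\[
\ln I(t)=-\widehat B\big(\langle M\rangle(t)\big)+o(\sqrt t)\quad\text{a.s.}
\]
Brownian scaling and the law of the iterated logarithm give the two assertions.
\end{proof}

\section{Example and Discussion}\label{secex}
\subsection{The bilinear model at the threshold}
The next theorem covers the model of \cite{DNDY} and its version with saturated incidence. It also shows that the scale $\sqrt t$ in Theorem \ref{T:crit}(c) can fail when $\sigma=\infty$. Stable limits for additive functionals of one-dimensional diffusions are known in general \cite{Bet}. We need only the minimum of $X$, and we compute its limit law directly.

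Let $\mathcal N$ be a standard normal variable. Let $\mathcal S_a$ be the positive stable variable with $\E e^{-q\mathcal S_a}=\exp(-q^{1/a})$, so that $\mathcal S_a^{-1/a}$ has a Mittag-Leffler law.

\begin{thm}\label{T:bil}
Suppose that $f(s,0)=\beta s$, $g(s,0)=0$ and $\beta a_1/b_1=c_2$, so that $R=1$. For every initial point, the following limits hold in law as $t\to\infty$.
\begin{itemize}
\item[{\rm(a)}] If $\sigma_1^2<2b_1$, then
\[
\frac{\ln I(t)}{\sqrt t}\to-\sigma|\mathcal N|,\qquad \sigma^2=\sigma_2^2+\frac{2\beta^2a_1^2\sigma_1^2}{b_1^3(2b_1-\sigma_1^2)}.
\]
\item[{\rm(b)}] If $\sigma_1^2=2b_1$, then $\ln I(t)/\sqrt{t\ln t}\to-\beta a_1b_1^{-3/2}|\mathcal N|$.
\item[{\rm(c)}] If $\sigma_1^2>2b_1$, so that $a=1+2b_1/\sigma_1^2\in(1,2)$, then
\[
\frac{\ln I(t)}{t^{1/a}}\to-\beta\Big(\frac{\Lambda}{\mathcal S_a}\Big)^{1/a},\qquad
\Lambda=\frac{a_1^a\,\Gamma(2-a)}{(a-1)\Gamma(a)^2}\Big(\frac2{\sigma_1^2}\Big)^{2a-1}.
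\]
\end{itemize}
\end{thm}

\begin{proof}
Here $\psi'=\beta/b_1$. If $\sigma_1^2<2b_1$, then $\int s^2f^*=2a_1^2/(b_1(2b_1-\sigma_1^2))$, and (a) follows from Theorem \ref{T:crit}(c).

Let $1<a\le2$, and work under $\PP_*$. We have $X=\beta Y+\sigma_2B_2$, where $Y(t)=\int_0^t(\varphi-a_1/b_1)\,dr$. The Brownian term is negligible on the scales in (b) and (c). By Theorem \ref{T:crit}(a) and \eqref{rev}, it suffices to find the limit law of $\min_{[0,t]}Y$.

Let $F(z)=\int e^{-zs/a_1}f^*(s)\,ds$. Stationarity of $f^*$ gives $\frac12\sigma_1^2z^2F''-b_1zF'=zF$. Put $j=a_1(F'/F+1/b_1)$. The function $F$ is decreasing and strictly log-convex, with $F'(0)=-1/b_1$. So $0<j(z)\le a_1/b_1$ for $z>0$. For $\theta>0$,
\[
\Lom_0[F(\theta s)]=\theta\big(s-a_1/b_1+j(\theta s)\big)F(\theta s).
\]
Hence
\[
F(\theta\varphi(t))\exp\Big\{-\theta Y(t)-\theta\int_0^tj(\theta\varphi)\,dr\Big\}
\]
is a local martingale. It is bounded up to $T_x=\inf\{t:Y(t)=-x\}$, and it tends to zero on $\{T_x=\infty\}$. If $T_x<\infty$, then $Y'(T_x)\le0$, that is, $\varphi(T_x)\le a_1/b_1$. Optional stopping with $\theta=q/x$, for fixed $q>0$, therefore gives
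\begin{equation}\label{lap}
\lim_{x\to\infty}\E_*\exp\Big\{-\theta\int_0^{T_x}j(\theta\varphi)\,dr\Big\}=e^{-q}.
\end{equation}

We have $F'(z)+1/b_1=\int(s/a_1)(1-e^{-zs/a_1})f^*(s)\,ds$ and $F(z)=1+O(z)$. The tail of $f^*$ then gives, as $z\to0$,
\[
j(z)\sim\frac{a_1(2/\sigma_1^2)^a\,\Gamma(2-a)}{(a-1)\Gamma(a)}z^{a-1}\quad(a<2),\qquad
j(z)\sim\frac{a_1}{b_1^2}\,z\ln\frac1z\quad(a=2).
\]
For $a<2$ put $\omega(\theta)=\theta^a$. For $a=2$ put $\omega(\theta)=\theta^2\ln(1/\theta)$ and $\Lambda=a_1^2/b_1^3$. As $\theta\to0$, the functions $\theta j(\theta s)/\omega(\theta)$ are bounded by $C(1+s)$ and converge to a multiple of $s^{a-1}$. Since $\int s^{a-1}f^*=b^{a-1}/\Gamma(a)$, the limit has $f^*$-integral $\Lambda$.

Apply the ergodic theorem to the supremum and infimum of these functions over $\theta\le\theta_0$, and let $\theta_0\to0$. Since $T_x\ge b_1x/a_1$, the exponent in \eqref{lap} equals $-(1+o(1))q^a\Lambda\omega(1/x)T_x$ a.s. So $\Lambda\omega(1/x)T_x\to\mathcal S_a$ in law.

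The events $\{\min_{[0,t]}Y\le-x\}$ and $\{T_x\le t\}$ coincide. It follows that $\min_{[0,t]}Y/d(t)\to-\mathcal S_a^{-1/a}$ in law, where $d(t)=(\Lambda t)^{1/a}$ for $a<2$ and $d(t)=(\frac12\Lambda t\ln t)^{1/2}$ for $a=2$. Finally, $\mathcal S_2^{-1/2}$ has the law of $\sqrt2|\mathcal N|$.
\end{proof}

\subsection{Discussion}
Under Assumption \ref{A}, the disease dies out almost surely if and only if $R<1$. An invariant probability measure on $\R_+^{2,\circ}$ exists if and only if $R>1$. At $R=1$ the disease dies out in mean, yet arbitrarily large outbreaks keep occurring. The process $Z$ depends on $f$ and $g$ only through $f(\cdot,0)$ and $g(\cdot,0)$. Their values at $i>0$ therefore affect $\ln I(t)$ only by $O(\ln t)$, and do not enter the critical limit laws.

Our proofs use $\sigma_1,\sigma_2>0$ and do not cover degenerate noise. We have not identified the value of the upper limit in Theorem \ref{T:crit}(a), or the best exponent in Theorem \ref{T:per}(a).

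\begin{thebibliography}{99}
\bibitem{AGP} F. Aurzada, N. Guillotin-Plantard, F. P\`ene, Persistence probabilities for stationary increment processes, arXiv:1606.00236.
\bibitem{Bax} P. H. Baxendale, Invariant measures for nonlinear stochastic differential equations, in \emph{Lyapunov Exponents}, Lecture Notes in Math. 1486, Springer, 1991, 123--140.
\bibitem{BS} P. H. Baxendale, D. W. Stroock, Large deviations and stochastic flows of diffeomorphisms, \emph{Probab. Theory Related Fields} 80 (1988), 169--215.
\bibitem{Ben} M. Bena\"im, Stochastic persistence, arXiv:1806.08450.
\bibitem{Bet} L. B\'ethencourt, Stable limit theorems for additive functionals of one-dimensional diffusion processes, arXiv:2104.06027.
\bibitem{DNDY} N. T. Dieu, D. H. Nguyen, N. H. Du, G. Yin, Classification of asymptotic behavior in a stochastic SIR model, \emph{SIAM J. Appl. Dyn. Syst.} 15 (2016); arXiv:1512.07326.
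\bibitem{DN} N. H. Du, N. N. Nhu, Permanence and extinction for the stochastic SIR epidemic model, arXiv:1812.03333.
\bibitem{FS} J. F\"oldes, D. Stacy, Stochastic extinction, an average Lyapunov function approach, arXiv:2407.19606.
\bibitem{GHL} V. P. H. Goverse, A. J. Homburg, J. S. W. Lamb, Intermittent two-point dynamics at the transition to chaos for random circle endomorphisms, arXiv:2503.08244.
\bibitem{HN} A. Hening, D. H. Nguyen, Coexistence and extinction for stochastic Kolmogorov systems, \emph{Ann. Appl. Probab.} 28 (2018); arXiv:1704.06984.
\bibitem{MT2} S. P. Meyn, R. L. Tweedie, Stability of Markovian processes II: continuous-time processes and sampled chains, \emph{Adv. Appl. Probab.} 25 (1993), 487--517.
\bibitem{MT3} S. P. Meyn, R. L. Tweedie, Stability of Markovian processes III: Foster--Lyapunov criteria for continuous-time processes, \emph{Adv. Appl. Probab.} 25 (1993), 518--548.
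\bibitem{NNY} D. H. Nguyen, N. N. Nguyen, G. Yin, General nonlinear stochastic systems motivated by chemostat models: complete characterization of long-time behavior, optimal controls, and applications to wastewater treatment, \emph{Stochastic Process. Appl.} 130 (2020); arXiv:1710.07897.
\bibitem{NS} D. H. Nguyen, E. Strickler, A method to deal with the critical case in stochastic population dynamics, \emph{SIAM J. Appl. Math.} 80 (2020); arXiv:2001.00895.
\bibitem{NN} N. N. Nguyen, D. H. Nguyen, Stochastic extinction with relaxed boundedness conditions, arXiv:2604.20435.
\bibitem{Pin} R. G. Pinsky, \emph{Positive Harmonic Functions and Diffusion}, Cambridge University Press, 1995.
\end{thebibliography}

\end{document}
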